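\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Foliations of flat spacetimes]{Foliations of flat spacetimes by hypersurfaces of constant $k$-th mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider flat maximal globally hyperbolic spacetimes of dimension $n+1$ with a closed hyperbolic Cauchy hypersurface, and ask whether they are foliated by closed hypersurfaces of constant $k$-th mean curvature. Such a foliation is known to exist for $k=1,2$. We show that it can fail for every $k\geq 3$, and that it does fail whenever the initial singularity has a face of dimension greater than $n-k/2$. If $k\leq 4$, or if the singularity is polyhedral, this is the only obstruction. We also classify the closed hypersurfaces of constant $k$-th mean curvature, for all $k\geq2$, and find that they are strictly convex.
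\end{abstract}
\maketitle

\section{Introduction}
Let $\R^{n,1}$, with $n\geq2$, be Minkowski space, and let $\hn$ be the hyperboloid of future unit timelike vectors. Let $\Gamma$ be a group of affine isometries of $\R^{n,1}$ which is mapped isomorphically, by taking linear parts, onto a torsion free cocompact lattice $\Gamma_0\subset SO^+(n,1)$. There is a largest $\Gamma$-invariant future convex domain $D\neq\R^{n,1}$, and the quotient $M=D/\Gamma$ is a flat maximal globally hyperbolic spacetime, with Cauchy hypersurfaces diffeomorphic to $\hn/\Gamma_0$, see \cite{Ba,Bo}. We call $M$ a \emph{flat spacetime of hyperbolic type}. We look for smooth closed spacelike hypersurfaces of $M$ which satisfy
\begin{equation}\label{eq}
H_k:=\binom nk^{-1}\sigma_k(\ka_1,\dots,\ka_n)=\text{const},
\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric polynomial and the $\ka_i$ are the principal curvatures with respect to the future normal. The answer depends on the shape of $\partial D$, which we describe in the following terms:
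\begin{itemize}
\item the \emph{support function} of $D$ is $h_D(\eta)=\sup_{X\in D}\la X,\eta\ra$, for $\eta\in\hn$;
\item the \emph{face} with normal $\eta$ is the compact convex set
$$\Phi_\eta=\{p\in\overline D\ :\ \la p,\eta\ra=h_D(\eta)\},$$
and the union of all faces is the \emph{initial singularity};
\item the \emph{stratum} of a point $p$ of the initial singularity is the closed convex set $C_p=\{\eta\in\hn\ :\ p\in\Phi_\eta\}$;
\item $M$ is \emph{polyhedral} if $h_D$ is locally the maximum of finitely many linear functions.
\end{itemize}

Our main theorem reads as follows.

\begin{theorem}\label{main}
Let $M$ be a flat spacetime of hyperbolic type of dimension $n+1$, and let $2\leq k\leq n$. There is a number $\tau_*=\tau_*(M,k)\in[0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] For each $\tau>\tau_*$ there is a smooth strictly convex Cauchy hypersurface $S_\tau\subset M$ with $H_k=\tau^{-k}$. No other smooth closed connected spacelike hypersurface of $M$ has constant $H_k$. The $S_\tau$ foliate an open set, which is the whole of $M$ if and only if $\tau_*=0$.
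\item[(ii)] If some face has dimension greater than $n-k/2$, then $\tau_*>0$.
\item[(iii)] Suppose that $k\leq4$ or that $M$ is polyhedral. If all faces have dimension at most $n-k/2$, then $\tau_*=0$. For arbitrary $k$ and $M$, we have $\tau_*=0$ if all strata have dimension at least $k/2$.
\end{itemize}
Moreover, for each $m=1,\dots,n-1$ there is a polyhedral $M$ whose largest faces have dimension $m$.
\end{theorem}

Taking $m=n-1$ we obtain, for every $n\geq3$, a spacetime which has no foliation by closed solutions of \eqref{eq} for any $k=3,\dots,n$. For $k=3,4$, the theorem says that an arbitrary $M$ has such a foliation exactly when it has no face of dimension $n-1$. For $k\geq5$ and $M$ not polyhedral, we do not know whether the condition on the faces is sufficient.

The existence of constant curvature foliations, and hence of canonical time functions, has been investigated for particular values of $k$. Andersson \cite{An} proved that every $M$ is foliated by hypersurfaces of constant mean curvature. The same holds for $k=2$, that is, for the scalar curvature. This is due to Barbot, B\'eguin and Zeghib \cite{BBZ} for $n=2$, to Smith \cite{Sm} for $n=3$, and to Bayard and Seppi \cite{BaSe} in all dimensions. In this case our theorem adds the convexity of the leaves, which was known for $n\leq3$. Together with these works, it shows that $k=1$ and $k=2$ are the only values for which the foliation always exists.

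The work closest to ours is that of Bonsante and Fillastre \cite{BoFi} on the Gauss--Kronecker curvature, $k=n$. They showed that smooth convex solutions exist when the curvature is small, and that they exist for all values of the curvature if the strata have dimension at least $n/2$. For $n\geq3$ they also found that existence can fail if the singularity contains an $(n-1)$-dimensional polyhedron, and they observed that their sufficient condition seems optimal at least for $n=3$. Theorem \ref{main} gives the exact condition for $n=3,4$, and for polyhedral spacetimes in any dimension. For $3\leq k\leq n-1$ the foliation problem was, to our knowledge, open. Entire convex solutions of \eqref{eq} in $\R^{n,1}$ have been constructed for all $k$ by Wang and Xiao \cite{WaXi}, but for asymptotic data which do not cover the domains considered here.

We write \eqref{eq} as a Hessian quotient equation for the support function, and follow the solutions from the far future towards the past. Convexity and a bound on the support function give a curvature estimate, with no pinching assumption, for as long as the solutions stay away from the initial singularity. It remains to decide whether they reach it while $H_k$ is still finite. A barrier modelled on Pogorelov's singular solution \cite{Po}, as in the example of \cite{BoFi}, shows that they do if there is a large face. In the other direction, an argument of Caffarelli \cite{Ca} shows that contact can only occur along strata of dimension less than $k/2$. When $k\leq4$, the compactness of $\hn/\Gamma_0$ allows us to produce a face of dimension $n-1$ from any such contact. We mention that the distinction between $k\leq2$ and $k\geq3$ also appears in the local regularity theory of Hessian quotient equations, see \cite{Lu}.

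\section{Preliminaries}

\subsection*{Notations}
We always assume $2\leq k\leq n$. We fix $e_0\in\hn$ and set $\eta^0=-\la\eta,e_0\ra$; this function is at least $1$ on $\hn$ and tends to $+\infty$ at infinity. On a spacelike hypersurface with position vector $X$ and future unit normal $\nu$, the second fundamental form $A=(a_{ij})$ is defined by $\nabla_i\nabla_jX=a_{ij}\nu$. We say that the hypersurface is strictly convex if $A>0$.

Let $\mathcal G_k$ be the connected component of $\{\sigma_k>0\}$ which contains the positive cone. We will use some standard properties of $\sigma_k$, see e.g. \cite[\S XV.4]{Li}. On symmetric matrices with eigenvalues in $\mathcal G_k$, the function $\sigma_k^{1/k}$ is concave and has positive definite derivative, and this set of matrices is stable under the addition of nonnegative ones. The quotient $\sigma_k/\sigma_{k-1}$ is concave and nondecreasing in each variable on the positive cone.

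\subsection*{Support functions}
Functions on $\hn$ are identified with their $1$-homogeneous extensions to the future timelike cone, and the words convex and linear refer to these extensions. If $h$ is of class $C^2$, we set
$$r[h]=\nabla^2h-hg,$$
where $g$ is the metric of $\hn$. This is the Hessian of the extension, restricted to $T\hn$; in particular, it vanishes for linear functions. We call $h$ \emph{equivariant} if
$$h(\gamma_0\eta)=h(\eta)+\la t_\gamma,\gamma_0\eta\ra$$
for every element $\gamma:X\mapsto\gamma_0X+t_\gamma$ of $\Gamma$. The difference of two equivariant functions descends to the closed manifold $\hn/\Gamma_0$. A convex equivariant $h$ is the support function of the invariant convex set
$$K_h=\{X\ :\ \la X,\eta\ra\leq h(\eta)\ \text{ for all }\eta\in\hn\}.$$

We take the following facts from \cite{Bo} and \cite{BoFi}.
\begin{itemize}
\item[(a)] The function $h_D$ is finite, convex and equivariant, and $\overline D=K_{h_D}$. There exists a smooth equivariant function $h_0$.
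\item[(b)] Every point of $\hn$ is interior to a geodesic segment along which $h_D$ is linear. This holds because the strata cover $\hn$ and each of them is the convex hull of its points at infinity.
\item[(c)] A connected spacelike hypersurface immersed in $\R^{n,1}$ with complete induced metric is an entire graph over $e_0^\perp$.
\item[(d)] If $h$ is convex and equivariant and $\partial K_h\subset D$, then $\partial K_h/\Gamma$ is a Cauchy hypersurface of $M$.
\end{itemize}
If $p\in\Phi_\eta$, then $h_D-\la p,\cdot\ra$ is nonnegative and vanishes at $\eta$, so the segment in (b) is contained in $C_p$. It follows that faces have dimension at most $n-1$.

If $Q\subset D$ is compact, then $Q-\delta e_0\subset D$ for some $\delta>0$, and therefore
\begin{equation}\label{proper}
h_D(\eta)-\la X,\eta\ra\geq\delta\eta^0\qquad\text{for all }X\in Q,\ \eta\in\hn.
\end{equation}

\begin{lem}\label{maximal}
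Let $h$ and $f$ be convex equivariant functions, and suppose that $f$ has the property stated in (b). Then $h\leq f$, and $h<f$ if $h$ is smooth with $r[h]>0$. In particular, $f=h_D$.
\end{lem}
\begin{proof}
Let $\mu$ be the maximum of $h-f$, attained at $\eta$. On a segment through $\eta$ along which $f$ is linear, take the two points $\eta_\pm$ at a small distance $t$ from $\eta$. Since $\eta_++\eta_-=2\cosh t\,\eta$, convexity gives
$$2\mu\cosh t\leq(h-f)(\eta_+)+(h-f)(\eta_-)\leq2\mu.$$
Thus $\mu\leq0$. If $r[h]>0$, the first inequality is strict and $\mu<0$. The last assertion follows by comparing $f$ and $h_D$ in both directions.
\end{proof}

\subsection*{The equation for the support function}
Let $h$ be smooth and equivariant with $r[h]>0$. The map $X(\eta)=\nabla h-h\eta$ has differential $r[h]$. It is an equivariant spacelike immersion with normal $\eta$ and Weingarten operator $r[h]^{-1}$. By (c), it parametrizes the whole of $\partial K_h$. This hypersurface is contained in $D$: at a common point with $\partial D$ its tangent plane would support $D$, whereas $h<h_D$ by Lemma \ref{maximal}.

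For a positive definite $r$ with eigenvalues $r_1\leq\dots\leq r_n$, we set $F(r)=H_k(r^{-1})^{-1/k}$. The function $F$ is strictly increasing and homogeneous of degree one, with $F(g)=1$ and
\begin{equation}\label{product}
r_1\cdots r_k\leq F(r)^k\leq\binom nk r_1\cdots r_k.
\end{equation}
The hypersurface $\partial K_h$ has $H_k=\tau^{-k}$ if and only if
\begin{equation}\label{dual}
F(r[h])=\tau.
\end{equation}
By a \emph{solution} of \eqref{dual} we always mean a smooth equivariant one with $r[h]>0$.

\begin{lem}\label{c0}
A solution of \eqref{dual} satisfies $h_D-\tau\leq h<h_D$. If $h'$ is a solution with constant $\tau'\geq\tau$, then $h'\leq h$. In particular, solutions are unique.
\end{lem}
\begin{proof}
Let $\mu>0$ be the maximum of $h_D-h$, attained at $\eta$, and let $p\in\Phi_\eta$. Then $h-\la p,\cdot\ra$ attains its minimum $-\mu$ at $\eta$. Hence $r[h]\geq\mu g$ there, and $\tau\geq\mu$. If $h'-h$ had a positive maximum, we would have $r[h']<r[h]$ at that point, and so $\tau'<\tau$.
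\end{proof}

\section{The maximal foliation}

\subsection*{Existence in the far future}
We look for solutions of the form $h=h_0-\tau v$, with $v$ a function on $\hn/\Gamma_0$. Equation \eqref{dual} becomes
$$F\left(\tau^{-1}r[h_0]+vg-\nabla^2v\right)=1,$$
which is solved by $v=1$ when $\tau^{-1}=0$. At this or any other solution, the linearized operator has the form $Lv=F^{ij}(vg_{ij}-\nabla_i\nabla_jv)$ with $(F^{ij})>0$. By the maximum principle and Schauder theory, $L$ is an isomorphism from $C^{2,1/2}$ to $C^{0,1/2}$. The implicit function theorem then shows that \eqref{dual} is solvable for an open set of values of $\tau$, which includes all large ones, and that the solution $h_\tau$ depends smoothly on $\tau$. It also shows that $h_\tau\to-\infty$ as $\tau\to\infty$.

We define $(\tau_*,\infty)$ as the largest interval of this form on which \eqref{dual} is solvable, and we write
$$K_\tau=K_{h_\tau},\qquad\Sigma_\tau=\partial K_\tau,\qquad S_\tau=\Sigma_\tau/\Gamma.$$
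By Lemma \ref{c0} and Dini's theorem, $h_\tau$ increases uniformly to a convex equivariant function $h_*\leq h_D$ as $\tau\downarrow\tau_*$.

\begin{prop}\label{foliation}
The Cauchy hypersurfaces $S_\tau$ foliate an open subset of $M$. If $\tau_*=0$, they foliate $M$.
\end{prop}
\begin{proof}
Differentiating \eqref{dual} we find $L(-\partial_\tau h_\tau)=1$, and so $\partial_\tau h_\tau<0$ by the maximum principle. Therefore the $\Sigma_\tau$ are pairwise disjoint. Their parametrizations satisfy $\la\partial_\tau X_\tau(\eta),\eta\ra=\partial_\tau h_\tau\neq0$, so $(\tau,\eta)\mapsto X_\tau(\eta)$ is a diffeomorphism onto an open set.

Suppose $\tau_*=0$ and let $X\in D$. By \eqref{proper} and Lemma \ref{c0}, the function $h_\tau-\la X,\cdot\ra$ attains a minimum on $\hn$, which is positive for small $\tau$. This minimum is continuous in $\tau$ and negative for large $\tau$. When it vanishes, we have $X\in\Sigma_\tau$.
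\end{proof}

\subsection*{Curvature estimate}
Interior curvature estimates for convex solutions of \eqref{eq} were obtained in \cite{WaXi}, by a method which goes back to \cite{GRW}; see also \cite{Ch}. We give a direct proof of the version we need. Let $G=\log\sigma_k$, and denote by $G_i$ and $G_{ij}$ its partial derivatives with respect to the principal curvatures.

\begin{lem}\label{algebra}
Let $\theta\in(0,1)$ and $\ka_1\geq\dots\geq\ka_n>0$, with $\ka_k\leq\theta\ka_1/n^2$. Then, for all $z\in\R^n$,
$$-\sum_{i,j}G_{ij}z_iz_j+\frac2{\ka_1}\sum_{l>1}G_lz_l^2\geq(1-\theta)\frac{G_1z_1^2}{\ka_1}.$$
\end{lem}
\begin{proof}
Put $\ka'=(\ka_2,\dots,\ka_n)$, $P=\sigma_{k-1}(\ka')$ and $q=\sigma_k(\ka')/P$, so that
$$G=\log P+\log(\ka_1+q).$$
Denoting derivatives by subscripts, we have $G_1=(\ka_1+q)^{-1}$, and $q_l\geq0$, $G_l\geq P_l/P$ for $l>1$. Since $\log P$ and $q$ are concave,
$$-\sum_{i,j}G_{ij}z_iz_j\geq\frac{(z_1+y)^2}{(\ka_1+q)^2}\geq\Big(1-\frac\theta2\Big)\frac{G_1z_1^2}{\ka_1+q}-\frac{2y^2}{\theta\ka_1^2},\qquad y:=\sum_{l>1}q_lz_l.$$
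Any product of at least $k-1$ distinct entries of $\ka'$ has a factor which does not exceed $\ka_k$. Hence $q\leq n\ka_k\leq\theta\ka_1/2$. For the same reason, if $\ka'|l$ denotes $\ka'$ with $\ka_l$ omitted,
$$q_l\leq\frac{\sigma_{k-1}(\ka'|l)}{P}\leq\min\Big\{1,\ n\ka_k\frac{P_l}{P}\Big\}.$$
Thus $q_l^2\leq n\ka_kG_l$, and $y^2\leq n^2\ka_k\sum_{l>1}G_lz_l^2\leq\theta\ka_1\sum_{l>1}G_lz_l^2$. Since $(1-\theta/2)/(1+\theta/2)\geq1-\theta$, the lemma is proved.
\end{proof}

\begin{prop}\label{curv}
Let $h$ be a solution of \eqref{dual}, with $\ep\leq\tau\leq1/\ep$ and $h\leq h_D-\ep$ for some $\ep>0$. Then the principal curvatures of $\Sigma=\partial K_h$ are bounded by a constant depending only on $n$ and $\ep$.
\end{prop}
\begin{proof}
For $e\in\hn$, consider on $\Sigma$ the functions $u=-\la X,e\ra$ and $w=-\la\nu,e\ra\geq1$. Given $X\in\Sigma$ with normal $\nu$, the convex function $\psi=h_D-\la X,\cdot\ra$ is at least $\ep$ on $\hn$, and $\psi(\nu)\leq\tau$ by Lemma \ref{c0}. The timelike vector $e+\nu$ has length $\sqrt{2+2w}$. Therefore
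\begin{equation}\label{tilt}
\ep\sqrt{2+2w}\leq\psi(e+\nu)\leq\psi(e)+\psi(\nu)\leq h_D(e)+u+\tau.
\end{equation}

Now fix a point of $\Sigma$, take it as the origin, and let $e$ be the normal there. Then $u\geq0$ and $h_D(e)\leq\tau$. By \eqref{tilt}, we have $w\leq W=W(\ep)$ on $\{u\leq1\}$. This set is compact, because the Gauss map is a diffeomorphism onto $\hn$. In a principal orthonormal frame, the Codazzi equations and the constancy of $G$ give
\begin{equation}\label{uw}
|\nabla u|^2=w^2-1,\quad w_i=\ka_iu_i,\quad\sum_iG_iu_{ii}=kw,\quad\sum_iG_iw_{ii}=w\sum_iG_i\ka_i^2.
\end{equation}
Let $\ka_1\geq\dots\geq\ka_n$, and set $\chi=1-u$, $\beta=8n^2W^2$, $\theta=1/\beta$. We consider a maximum point on $\{u<1\}$ of
$$\Psi=\log\ka_1+\beta\log\chi+2nw.$$
To bound $\ka_1$ at the origin, it is enough to bound $\chi\ka_1$ at this point. If $\ka_k>\theta\ka_1/n^2$ there, the bound follows from $H_k=\tau^{-k}$. We can therefore assume that Lemma \ref{algebra} applies.

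Define a smooth function $\varphi$ by
\begin{equation}\label{phi}
\log\varphi+\beta\log\chi+2nw=\max\Psi.
\end{equation}
Then $\varphi\geq\ka_1$, with equality at our point. If $\mu$ is the multiplicity of $\ka_1$, it follows from \cite[Lemma 5]{BCD} that, at this point,
$$a_{jl;i}=\varphi_i\delta_{jl}\quad\text{for }j,l\leq\mu,\qquad\quad\varphi_{ii}\geq a_{11;ii}+2\sum_{l>\mu}\frac{a_{1l;i}^2}{\ka_1-\ka_l}.$$
Set $z_i=a_{ii;1}$. By the Codazzi equations, $z_1=\varphi_1$, $a_{1l;1}=\varphi_l$ and $a_{1l;l}=z_l$; in particular $\varphi_l=z_l=0$ for $1<l\leq\mu$. The Gauss equation in $\R^{n,1}$ gives $a_{11;ii}=a_{ii;11}+\ka_1\ka_i^2-\ka_1^2\ka_i$. Differentiating the equation twice and dropping nonnegative terms, we obtain
$$\sum_iG_ia_{ii;11}\geq-\sum_{i,j}G_{ij}z_iz_j+2\sum_{l>\mu}\frac{G_l-G_1}{\ka_1-\ka_l}\varphi_l^2.$$
Since $\ka_1-\ka_l<\ka_1$, these relations imply
$$\sum_iG_i\varphi_{ii}\geq\ka_1\sum_iG_i\ka_i^2-k\ka_1^2-\sum_{i,j}G_{ij}z_iz_j+\frac2{\ka_1}\sum_{l>1}G_l(z_l^2+\varphi_l^2).$$
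By Lemma \ref{algebra},
\begin{equation}\label{logphi}
\sum_iG_i(\log\varphi)_{ii}\geq\sum_iG_i\ka_i^2-k\ka_1+\sum_{l>1}G_l\frac{\varphi_l^2}{\varphi^2}-\theta G_1\frac{\varphi_1^2}{\varphi^2}.
\end{equation}
From \eqref{phi} we have $\varphi_i/\varphi=\beta u_i/\chi-2n\ka_iu_i$. Our choice of $\beta$ and $\theta$ then yields
$$\beta\frac{u_l^2}{\chi^2}\leq\frac{\varphi_l^2}{\varphi^2}+\ka_l^2\quad\text{for }l>1,\qquad\quad\theta\frac{\varphi_1^2}{\varphi^2}\leq\frac{2\beta W^2}{\chi^2}+\ka_1^2.$$
We apply $\sum_iG_i\nabla_i\nabla_i$ to \eqref{phi}, and use these inequalities together with \eqref{uw} and \eqref{logphi}. The result is
$$0\geq2nw\sum_iG_i\ka_i^2-k\ka_1-\frac{\beta kW}{\chi}-\frac{3\beta W^2G_1}{\chi^2}.$$
As $k/n\leq G_1\ka_1\leq1$, we arrive at
$$k\,\chi\ka_1\leq\beta kW+\frac{3\beta W^2}{\chi\ka_1},$$
which bounds $\chi\ka_1$.
\end{proof}

\begin{cor}\label{touch}
If $\tau_*>0$, then $h_*=h_D$ at some point of $\hn$.
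\end{cor}
\begin{proof}
Otherwise $h_\tau\leq h_*\leq h_D-\ep$ for some $\ep>0$. Write $\Sigma_\tau$ as the graph of a convex function $f_\tau$ on $e_0^\perp$. As $\tau\downarrow\tau_*$, these functions decrease locally uniformly to the function $f$ whose graph is $\partial K_{h_*}$. On compact sets, $|Df_\tau|$ stays away from $1$ by \eqref{tilt}, and $D^2f_\tau$ is bounded by Proposition \ref{curv}. The principal curvatures remain in a compact subset of $\mathcal G_k$, so the concave equation $H_k^{1/k}=1/\tau$ is uniformly elliptic along these solutions. By the Evans--Krylov and Schauder estimates \cite[Chapter 17]{GT}, $f_\tau\to f$ smoothly on compact sets. Hence the graph of $f$ is smooth, spacelike and convex, with $H_k=\tau_*^{-k}$. Its Gauss map is onto $\hn$, since $X_\tau(\eta)$ stays bounded for fixed $\eta$.

The constant rank theorem of Bian and Guan \cite[Theorem 1.1]{BiGu} states that a smooth convex solution of an elliptic equation $\mathcal F(D^2f,Df)=0$ on a connected domain has Hessian of constant rank, provided that $B\mapsto\mathcal F(B^{-1},p)$ is convex on positive definite matrices for each $p$. This applies here. Indeed, the principal curvatures are the eigenvalues of $T\,D^2f\,T$, with $T>0$ depending only on $Df$, and $B\mapsto\sigma_k(B^{-1})$ is convex, being a sum of log-convex principal minors. By Sard's theorem $D^2f$ is positive definite somewhere, and hence everywhere. Thus $h_*$ is a solution of \eqref{dual} with $\tau=\tau_*$. Since solvability is an open condition, this contradicts the definition of $\tau_*$.
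\end{proof}

\subsection*{Uniqueness}
We now show that there are no further closed solutions of \eqref{eq}, convex or not.

\begin{prop}\label{unique}
Let $S\subset M$ be a smooth closed connected spacelike hypersurface with constant $H_k$. Then $S=S_\tau$ for some $\tau>\tau_*$.
\end{prop}
\begin{proof}
The preimage of $S$ in $D$ has the form $\Sigma=\Gamma Q$ with $Q$ compact, and its components are entire graphs by (c). The function $h_S(\eta)=\sup_\Sigma\la X,\eta\ra$ is convex and equivariant. For $Y\in Q$ and $\gamma\in\Gamma$, \eqref{proper} gives
$$h_D(\eta)-\la\gamma Y,\eta\ra=h_D(\gamma_0^{-1}\eta)-\la Y,\gamma_0^{-1}\eta\ra\geq\delta\,(\gamma_0^{-1}\eta)^0.$$
Thus $h_S\leq h_D-\delta$, and the supremum is attained for every $\eta$. At a point where it is attained we have $\nu=\eta$ and $A\geq0$. Choosing for $\eta$ a regular value of the Gauss map, we find a point with $A>0$. Therefore $H_k=\tau^{-k}$ for some $\tau>0$, and by connectedness the principal curvatures lie in $\mathcal G_k$ everywhere.

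We claim that $\Sigma\cap K_t=\emptyset$ for $t>\max\{\tau,\tau_*\}$. This is true for large $t$, since $Q$ is compact. If the claim fails, there is a largest $t>\max\{\tau,\tau_*\}$ for which the two sets meet. An interior point of $K_t$ belongs to $K_{t'}$ for some $t'>t$, so $\Sigma$ touches $\Sigma_t$ from the past. At the contact point the second fundamental form of $\Sigma$ does not exceed that of $\Sigma_t$. This gives $\tau^{-k}\leq t^{-k}$, which is false.

Hence $\Sigma$ lies below $\Sigma_t$, and $h_t\leq h_S$, for all such $t$. If $\tau\leq\tau_*$, we deduce $h_*\leq h_D-\delta$, against Corollary \ref{touch}. So $\tau>\tau_*$, and $\Sigma$ does not meet the interior of $K_\tau$.

It remains to prove that $\Sigma\subset K_\tau$. If not, the function $\la X,\eta\ra-h_\tau(\eta)$ has a positive maximum $\mu$ on $\Sigma\times\hn$. At the maximum point $\nu=\eta$, and the second variation gives, with $r=r[h_\tau]$,
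$$-A(v,v)+2\la v,v'\ra-r(v',v')+\mu|v'|^2\leq0\qquad\text{for all }v,v'\in\eta^\perp.$$
The choice $v'=r^{-1}v$ shows that $A>r^{-1}$. Then $H_k>\tau^{-k}$, a contradiction.
\end{proof}

\section{Contact with the initial singularity}

\subsection*{Large faces}
The following is a quantitative form of Theorem \ref{main}(ii).

\begin{prop}\label{obstruction}
Suppose that a face contains a disc of radius $\rho$ and dimension $n-d$, with $d<k/2$. Then
$$\tau_*\geq\frac{k-2d}{2(k-d)}\,\rho.$$
\end{prop}
\begin{proof}
Recall that $d\geq1$. Let $\bar\eta$ be the normal of the face. Take the centre of the disc as the origin, and let $U$ be the spacelike subspace spanned by the disc. Then $\Pi=U^\perp\cap\hn$ is a totally geodesic $d$-plane containing $\bar\eta$. Denote by $s(\eta)$ the length of the component of $\eta$ in $U$. We have $s=\sinh t$, where $t$ is the distance from $\Pi$, and
$$h_D\geq\rho s,\qquad h_D(\bar\eta)=0.$$
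Set $\alpha=2(k-d)/k\in(1,2)$ and $b=s^\alpha$. For $s>0$, denoting by primes the derivatives in $t$, the eigenvalues of $r[b]$ are
\begin{align*}
b'\tanh t-b&=(\alpha-1)s^\alpha&&(d\text{ times}),\\
b'\coth t-b&=\alpha s^{\alpha-2}+(\alpha-1)s^\alpha&&(n-d-1\text{ times}),\\
b''-b&=\alpha(\alpha-1)s^{\alpha-2}+(\alpha^2-1)s^\alpha&&(\text{once}).
\end{align*}
The last $n-d$ of them are at least $(\alpha-1)s^{\alpha-2}$. Since $d\alpha+(k-d)(\alpha-2)=0$, it follows from \eqref{product} that
\begin{equation}\label{barrier}
F(r[b])\geq\alpha-1\qquad\text{on }\{0<s\leq1\}.
\end{equation}

Let $h$ be a solution of \eqref{dual} with $\tau<\rho$. By Lemma \ref{c0}, $h\geq\rho s-\tau$ and $h(\bar\eta)<0$. On the tube $\{s\leq1\}$ we consider
$$\psi=(\rho-\tau)b-h-\ep\eta^0.$$
This function is negative on $\{s=1\}$, tends to $-\infty$ at infinity, and is positive at $\bar\eta$ if $\ep>0$ is small. So it has a positive interior maximum. The maximum is not attained on $\Pi$, because $h$ is smooth and $\alpha<2$. At the maximum point $r[\psi]<0$, that is, $r[h]>(\rho-\tau)\,r[b]$. By \eqref{barrier}, $\tau>(\rho-\tau)(\alpha-1)$. Thus every solution has $\tau>\rho(\alpha-1)/\alpha$, which is the desired bound.
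\end{proof}

\subsection*{The contact set}
Next we study the limit $h_*$ when $\tau_*>0$. The first part of the following lemma adapts the argument given in \cite{Ca} for the Monge--Amp\`ere equation, see also \cite{BoFi}.

\begin{lem}\label{flat}
Suppose that $\tau_*>0$. Then $h_*$ is not linear on any totally geodesic disc of dimension at least $k/2$. In addition, $h_*\not\equiv h_D$.
\end{lem}
\begin{proof}
To work near a point of $\hn$, we take this point as $e_0$ and write $\bar h(y)=h(e_0+y)$ for $y\in e_0^\perp=\R^n$, $|y|\leq1/2$. The ordered eigenvalues of $D^2\bar h$ and $r[h]$ are comparable up to fixed factors. By \eqref{product}, there is $c_0>0$ such that, for all $\tau>\tau_*$,
\begin{equation}\label{klein}
\text{the product of the $k$ smallest eigenvalues of }D^2\bar h_\tau\text{ is at least }c_0.
\end{equation}

Let $d=\lceil k/2\rceil\leq k-1$, and suppose that $\bar h_*$ is affine near $0$ on the span of the orthonormal vectors $e_1,\dots,e_d$. Among the supporting affine functions of $\bar h_*$ at $0$, choose one with the largest slope in the direction $e_{d+1}$, and subtract it from $\bar h_*$ and from all $\bar h_\tau$. Then $\bar h_*\geq0$, it vanishes near $0$ on that span, and $\bar h_*(te_{d+1})=o(t)$ as $t\downarrow0$. Since $\bar h_*$ is Lipschitz, there is $c>0$ with the following property. For any $N>0$ and all small $\ep>0$, we have $\bar h_*\leq\ep$ on the simplex with vertices $0$ and $l_ie_i$, where
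$$l_1=\dots=l_d=c,\qquad l_{d+1}=N\ep,\qquad l_i=c\ep\quad\text{for }i>d+1.$$
This simplex contains the ellipsoid $\{E\leq1\}$, with $E(y)=\sum_i(2ny_i/l_i-1)^2$. For $\tau$ close to $\tau_*$, the oscillation of $\bar h_\tau$ on the ellipsoid is less than $2\ep$. Hence $\bar h_\tau-2\ep E$ has an interior maximum, where $D^2\bar h_\tau\leq16n^2\ep\,{\rm diag}(l_i^{-2})$. By \eqref{klein},
$$c_0\leq C\ep^k\prod_{i=1}^kl_i^{-2}\leq C'N^{-2}\ep^{2d-k}\leq C'N^{-2},$$
with $C'$ independent of $N$ and $\ep$. This is impossible for large $N$.

Suppose now that $h_*\equiv h_D$. By Alexandrov's theorem, $\bar h_D$ has a second order expansion at some point. Its Hessian $B$ at this point is degenerate, by (b). For any $\delta>0$, uniform convergence then gives values of $\tau$ and points where $D^2\bar h_\tau\leq B+\delta I$. For small $\delta$ this contradicts \eqref{klein}.
\end{proof}

All the $\Sigma_\tau$ are contained in $K_{h_*}$, so the second assertion shows that they do not cover $D$ when $\tau_*>0$. With Propositions \ref{foliation} and \ref{unique}, this proves Theorem \ref{main}(i). Part (iii) is equivalent to the next result.

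\begin{prop}\label{converse}
Suppose that $\tau_*>0$. Then some stratum has dimension less than $k/2$. If $M$ is polyhedral or $k\leq4$, then some face has dimension greater than $n-k/2$.
\end{prop}
\begin{proof}
Let $\mathcal P$ be the set of points of the initial singularity which belong to $K_{h_*}$. It is $\Gamma$-invariant. It is not empty, since it contains the subgradients of $h_*$ at the point given by Corollary \ref{touch}. If $p\in\mathcal P$, then $\la p,\cdot\ra\leq h_*\leq h_D$, and so $h_*$ is linear on $C_p$. By Lemma \ref{flat},
\begin{equation}\label{thin}
\dim C_p<k/2\qquad\text{for all }p\in\mathcal P.
\end{equation}
This is the first assertion.

Let $M$ be polyhedral, and take $p\in\mathcal P$ and $\eta\in C_p$. Near $\eta$, the function $h_D$ is the maximum of the linear functions $\la q,\cdot\ra$ with $q\in\Phi_\eta$. All of them agree with $\la p,\cdot\ra$ on a totally geodesic subspace through $\eta$ of dimension $n-\dim\Phi_\eta$. Hence $n-\dim\Phi_\eta\leq\dim C_p<k/2$.

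Finally, let $k\leq4$ and $p\in\mathcal P$. Each point of $C_p$ is interior to a segment contained in $C_p$. By \eqref{thin}, $C_p$ is then a complete geodesic $\ell$, and $k\geq3$. It suffices to find a face of dimension $n-1$. We take $p$ as the origin, so that $h_D\geq0$ with equality exactly on $\ell$. Let $U$ be the $(n-1)$-dimensional subspace orthogonal to $\ell$, and let $s(\eta)$ be the length of the component of $\eta$ in $U$. We claim that
$$\rho:=\inf_{\{s=1\}}h_D>0.$$
Otherwise there are points $\eta_j$ with $s(\eta_j)=1$ and $h_D(\eta_j)\to0$. Choose $\gamma_j\in\Gamma$ whose linear parts $\gamma_{j,0}$ carry the projections of $\eta_j$ on $\ell$ into a fixed compact set. The points $p_j=\gamma_j(0)\in\mathcal P$ are subgradients of $h_D$ at points of this set, so they are bounded. Along a subsequence,
$$p_j\to p_\infty,\qquad\gamma_{j,0}\ell\to\ell_\infty,\qquad\gamma_{j,0}\eta_j\to\eta_\infty\notin\ell_\infty.$$
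By equivariance, $h_D-\la p_j,\cdot\ra$ vanishes on $\gamma_{j,0}\ell$ and equals $h_D(\eta_j)$ at $\gamma_{j,0}\eta_j$. Therefore $p_\infty\in\mathcal P$, and $C_{p_\infty}$ contains both $\ell_\infty$ and $\eta_\infty$. This contradicts \eqref{thin} and proves the claim.

Let $\eta\in\hn$ with $s=s(\eta)\geq1$, and let $\zeta$ be its component in $U^\perp$. Then $\zeta$ is a positive multiple of a point of $\ell$, and $h_D(\zeta)=0$. If $t\geq0$ is defined by $(1+t)^2(1+s^2)=2s^2$, then $\eta+t\zeta=s\eta'$ with $\eta'\in\hn$ and $s(\eta')=1$. By subadditivity,
\begin{equation}\label{cone}
h_D(\eta)\geq h_D(\eta+t\zeta)\geq\rho s\qquad\text{for }s\geq1.
\end{equation}
Now fix $q\in U$ with $|q|\leq\rho$, and $\ep>0$. The function $\psi=\la q,\cdot\ra-h_D-\ep\eta^0$ is negative on $\{s\geq1\}$ by \eqref{cone}, and it is at most $\rho-\ep\eta^0$ on $\{s\leq1\}$. If it were positive somewhere, it would attain a positive maximum. But along the segment given by (b) through the maximum point we have $\psi''=\psi>0$. Thus $\psi\leq0$, and letting $\ep\to0$ we obtain $q\in\overline D$. For $\eta\in\ell$ we have $\la q,\eta\ra=0=h_D(\eta)$. So $\Phi_\eta$ contains the disc of radius $\rho$ in $U$.
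\end{proof}

\subsection*{Examples}
To construct the spacetimes in the last statement of Theorem \ref{main}, we bend along totally geodesic hypersurfaces, as in \cite{Bo}, in the arithmetic manifolds used by Millson \cite{Mi}.

Identify $\R^{n,1}$ with $\R^{n+1}$ endowed with the form $x_1^2+\dots+x_n^2-\sqrt2\,x_0^2$. The time-preserving automorphisms of this form with entries in $\mathbb Z[\sqrt2]$ are a cocompact lattice $\Lambda$ of isometries of $\hn$. It contains the reflections $R_i$ in the hyperplanes $P_i=\{x_i=0\}$, for $i=1,\dots,n$. By Selberg's lemma, $\Lambda$ has a torsion free, orientation preserving normal subgroup $\Gamma_0$ of finite index. The family of hyperplanes $\Gamma_0P_i$ is locally finite, since $\Lambda$ is discrete. Its members are pairwise disjoint. In fact, if $\gamma\in\Gamma_0$ and $\gamma P_i$ meets $P_i$, then $\gamma R_i\gamma^{-1}R_i\in\Gamma_0$ has a fixed point. So it is the identity, and $\gamma P_i=P_i$.

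Given $1\leq m\leq n-1$, let $\mathcal A=\Gamma_0P_1\cup\dots\cup\Gamma_0P_m$. Each point of $\hn$ lies on at most $m$ members of $\mathcal A$. Choose a point $o$ which lies on none, and for $P\in\mathcal A$ let $v_P$ be the unit normal of $P$ with $\la v_P,o\ra<0$. We define
$$f(\eta)=\sum_{P\in\mathcal A}\max\{\la v_P,\eta\ra,0\}.$$
Only the hyperplanes which separate $\eta$ from $o$ contribute. Thus the sum is locally finite, and $f$ is convex and locally the maximum of finitely many linear functions. A different choice of $o$ changes the sign of finitely many $v_P$, and so changes $f$ by a linear function. Hence, for each $\gamma\in\Gamma_0$, there is a unique vector $t_\gamma$ with $f(\gamma\eta)=f(\eta)+\la t_\gamma,\gamma\eta\ra$. By uniqueness, $t_{\gamma\gamma'}=t_\gamma+\gamma t_{\gamma'}$. The maps $X\mapsto\gamma X+t_\gamma$ therefore form a group $\Gamma$ for which $f$ is equivariant.

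Near any point $\eta$, the function $f$ is linear on the intersection of the members of $\mathcal A$ through $\eta$. This intersection has dimension at least $n-m\geq1$. By Lemma \ref{maximal}, $f=h_D$, and so $M=D/\Gamma$ is polyhedral. The face $\Phi_\eta$ is a translate of the sum of the segments $[0,v_P]$ over the hyperplanes $P$ containing $\eta$. It has dimension at most $m$, and it is an $m$-dimensional unit cube when $\eta\in P_1\cap\dots\cap P_m$. This finishes the proof of Theorem \ref{main}. In particular, this spacetime is foliated by closed solutions of \eqref{eq} if and only if $k\leq2(n-m)$.

\end{document}
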